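\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Uniform asymptotics for ladder epochs]{Uniform asymptotics for ladder epochs of random walks with small negative drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau^{(a)}$ be the first descending ladder epoch of a random walk with increments $X-a$, where $X$ is centred and attracted to a stable law of index $\alpha\in(1,2]$. We express $\PP(\tau^{(a)}>n)$, as $a\to0$, through local probabilities of the unconditioned walk. The formula is uniform in $n$, from the transition zone up to infinity, and needs no further condition on $X$. We also settle the case of an exponentially bounded right tail and prove a conjecture of Wachtel on regularly varying tails.
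\end{abstract}
\maketitle

\section{Introduction and statement of results}
\subsection{Background and purpose}
Consider independent copies $X_1,X_2,\ldots$ of a centred random variable $X$ and put $S^{(a)}_n:=X_1+\dots+X_n-na$. We are interested in
\[
\tau^{(a)}:=\min\{k\ge1:S_k^{(a)}<0\},\qquad a>0 .
\]
Its limit as $a\to0$ is $\tau^{(0)}:=\min\{k\ge1:S_k^{(0)}\le0\}$.

We write $X\in\mathcal D(\alpha,\rho)$ if $S_n^{(0)}/c_n$ converges in law to $Y(1)$ for some $c_n>0$, where $Y$ is the stable process with
\[
\EE e^{i\xi Y(t)}=\exp\bigl\{-t\xi^\alpha e^{i\pi\alpha(1/2-\rho)}\bigr\},\qquad \xi\ge0 .
\]
Here $1<\alpha\le2$, and $\rho=\PP(Y(1)>0)$ lies in $[\delta,1/\alpha]$, where $\delta:=1-1/\alpha$. The process has no negative jumps if $\rho=\delta$, and no positive jumps if $\rho=1/\alpha$. The drift becomes visible at times of order
\[
n_a:=\min\{n\ge1:an>c_n\}.
\]

The main theorem of Wachtel \cite[Theorem 1]{W} describes the zone $n=O(n_a)$. It gives a distribution function $F$ with $F(0)=0$ such that
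\begin{equation}\label{W1}
\frac{\PP(\tau^{(a)}>n)}{\PP(\tau^{(0)}>n)}\to1-F(u)\quad\text{if }a\to0\text{ and }\frac{an}{c_n}\to u\in[0,\infty).
\end{equation}
For $n/n_a\to\infty$ this shows only that the ratio vanishes. In that zone \cite{W} finds the asymptotics in three situations:
\begin{itemize}
\item[(a)] $Y$ has positive jumps;
\item[(b)] $\EE X^2<\infty$, and $\PP(S_j^{(0)}\ge ja)$ obeys a Cram\'er-type expansion for all $j\in[a^{-2},n]$;
\item[(c)] $\EE[X^2;|X|>y]=o(1/\log y)$, the right tail of $X$ varies regularly, and $n$ exceeds a certain multiple of $a^{-2}\log a^{-2}$.
\end{itemize}
The passage from (b) to (c) is left there as a conjecture. Kamphorst and Zwart \cite{KZ} later proved a result of type (c) for the busy period of the M/G/1 queue. Denisov, Sakhanenko and Wachtel \cite{DSW} treated triangular arrays in the zone of normal deviations. For fixed $a$, the asymptotics of Embrechts and Hawkes \cite{EH}, Doney \cite{Don} and Denisov and Shneer \cite{DS} rest on subexponential-type regularity of the sequence $n^{-1}\PP(S_n^{(a)}\ge0)$.

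The difficult case is that of a limit without positive jumps, which includes every walk with finite variance. The right tail of $X$ may then be very irregular, and a long excursion may be caused by many small jumps, by several big ones, or by a mixture of both. Our purpose is to extend \eqref{W1} to all large $n$ and all $X\in\mathcal D(\alpha,\rho)$, by an argument that does not need to know which mechanism is at work.

\subsection{A uniform formula}
If a walk is integer-valued with steps at least $-1$, then the hitting time theorem (the discrete form of Kendall's identity) gives $\PP(\tau>n)=\sum_{k>n}k^{-1}\PP(S_k=-1)$. We show that an asymptotic form of this identity holds for every $X\in\mathcal D(\alpha,\rho)$. Negative jumps of $Y$ produce an additional weight, which we now define.

For $0<b<1/\alpha$ and $0<\phi<\pi b$ set
\[
r_b(\phi):=\frac{(\sin\phi)^{1/(\alpha-1)}\sin(\pi\alpha b-(\alpha-1)\phi)}{(\sin(\pi\alpha b-\alpha\phi))^{\alpha/(\alpha-1)}},\qquad
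\ell_b(t):=\frac1\pi\int_0^{\pi b}e^{-tr_b(\phi)}d\phi .
\]
Put also $\ell_0:=0$ and
\[
\kappa_b(q):=\exp\Bigl\{\int_0^\infty(1-e^{-qt})\ell_b(t)\frac{dt}t\Bigr\}.
\]
The integral converges because $\ell_b(t)\le\min\{b,Ct^{1-\alpha}\}$. Let $K$ be the distribution function of the infinitely divisible law on $[0,\infty)$ with Laplace transform $1/\kappa_{\rho-\delta}$. Thus
\[
K\equiv1\ \text{ on }[0,\infty)\quad\text{if $Y$ has no negative jumps, in particular if }\alpha=2 .
\]
Otherwise the law has an infinite L\'evy measure and no drift. In all cases $K$ is uniformly continuous on $[0,\infty)$ and positive on $(0,\infty)$.

Let $h_0$ be the maximal span of $X$ if $X$ is concentrated on a (possibly shifted) lattice, and any fixed positive number otherwise.

\begin{theorem}\label{main}
Suppose $X\in\mathcal D(\alpha,\rho)$. Let $h=h(a)$ be a positive integer multiple of $h_0$ with $h=o(an_a)$, for instance $h=h_0$. Then, for every $\eps>0$,
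\begin{equation}\label{main.eq}
\PP(\tau^{(a)}>n)\sim\frac{a\EE\tau^{(a)}}{h}\sum_{k>n}\frac1k\,K\Bigl(\frac{k-n}{n_a}\Bigr)\PP\bigl(ka\le S_k^{(0)}<ka+h\bigr)
\end{equation}
as $a\to0$, uniformly in $n\ge\eps n_a$.
\end{theorem}

For $n=o(n_a)$ the drift has no effect, by \eqref{W1}, so every range of $n$ is now covered. The factor $\EE\tau^{(a)}$ does not depend on $n$, and its asymptotics is known from \cite[Theorem 3]{W}. In situation (a), Theorem~\ref{main} joins two known regimes in one formula. Its main content lies in the case $\rho=1/\alpha$. For a general $X$ the local probabilities in \eqref{main.eq} have no closed-form asymptotics, and the theorem reduces the first-passage problem to them.

When the variance is finite, no relation between $a$ and $n$ is needed.

\begin{corollary}\label{var}
If $0<\EE X^2<\infty$, then, as $a\to0$ and $n\to\infty$ in an arbitrary way,
\[
\PP(\tau^{(a)}>n)\sim\frac{\EE|S^{(0)}_{\tau^{(0)}}|}{h_0}\sum_{k>n}\frac1k\,\PP\bigl(ka\le S_k^{(0)}<ka+h_0\bigr).
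\]
\end{corollary}

\subsection{Results on large deviations}
The sum in \eqref{main.eq} can be evaluated when the right tail is light. The next result was known for finite variance under the condition in (b), where the constant equals $2$. Here the variance may be infinite.

\begin{theorem}\label{cramer}
Suppose $X\in\mathcal D(\alpha,1/\alpha)$ and $\EE e^{sX}<\infty$ for some $s>0$. If $a\to0$ and $n/n_a\to\infty$, then
\[
\PP(\tau^{(a)}>n)\sim\alpha^{1/(\alpha-1)}\,\EE\tau^{(a)}\,\frac{\PP(S_n^{(0)}\ge na)}{n}.
\]
\end{theorem}

Our last result is the conjecture stated after Theorem 6 in \cite{W}. We write $\overline\Phi$ for the standard normal tail.

\begin{theorem}\label{conj}
Suppose that $\EE X^2=1$, that $\PP(X\ge x)$ varies regularly with index $-p<-2$, and that $\EE[X^2;|X|>y]=o(1/\log y)$. If $a\to0$ and $na^2\to\infty$, then
\[
\PP(\tau^{(a)}>n)\sim\EE\tau^{(a)}\Bigl(\frac2n\overline\Phi(a\sqrt n)+\PP(X\ge na+\sqrt n)\Bigr).
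\]
\end{theorem}

Section~\ref{s.pre} contains the estimates that replace regularity assumptions. Section~\ref{s.K} proves the identity for $Y(t)-t$ which explains the weight $K$. Theorem~\ref{main} and its corollary are proved in Section~\ref{s.main}, and Theorems~\ref{cramer} and~\ref{conj} in Section~\ref{s.ld}.

\section{Preliminary estimates}\label{s.pre}
From now on we omit the superscript $(a)$ and write
\[
N:=n_a,\quad B:=aN\sim c_N,\quad \Lambda:=N/\EE\tau,\quad Z(t):=Y(t)-t .
\]
For $x\ge0$ let $\tau_x:=\min\{k\ge1:S_k<-x\}$, and let $O_x:=-S_{\tau_x}-x$ be the overshoot. Put
\[
u_m(x):=\PP(\tau_x>m)\ \ (m\in\mathbb Z),\qquad u_m:=u_m(0),\qquad p_k:=\PP(S_k\ge0).
\]
Let $0=T_0<T_1<\dots$ be the strict descending ladder epochs and $H_j:=-S_{T_j}$. Define
\[
W(l,x):=\sum_{j\ge0}\PP(T_j=l,H_j\le x),\qquad V(x):=\sum_{l\ge0}W(l,x);
\]
both vanish for $x<0$. Wald's identity gives $\EE H_1=B/\Lambda$ and $V(x)\ge x\Lambda/B$. Restarting the ladder process at its first epoch after time $s$, we get
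\begin{equation}\label{Wtail}
\sum_{l>s}W(l,x)\le u_s(x)V(x),\qquad s,x\ge0 .
\end{equation}

All estimates are meant for sufficiently small $a$. The positive constants $c,C$ may depend on the law of $X$ and on $\eps$, but not on $a$, on time indices, or on the parameter $\eta\in(0,1]$ used below. We write $o_\eta(1)$ for a quantity which tends to zero, uniformly in the remaining free variables, when we take $\limsup_{a\to0}$ and then let $\eta\to0$. An interval $J=[x,y)$ is \emph{admissible} if its length $|J|$ is a positive integer multiple of $h_0$.

We use the following classical facts; see \cite{BGT,Fel,Sto}. The sequence $c_k$ varies regularly with index $1/\alpha$, and $S_{[Nt]}/B$ converges to $Z$ in the Skorokhod space. Next,
\begin{equation}\label{mom}
k\,\EE\min\{X^2/c_k^2,|X|/c_k\}\le C,\quad\text{whence}\quad\EE|S_k^{(0)}|\le Cc_k .
\end{equation}
Finally, the local limit theorem of Gnedenko and Stone states that
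\begin{equation}\label{llt}
\sup_x\Bigl|\frac{c_k}{h_0}\PP\bigl(S_k^{(0)}\in[x,x+h_0)\bigr)-g(x/c_k)\Bigr|\to0\quad\text{as }k\to\infty .
\end{equation}
The density $g$ of $Y(1)$ is bounded, uniformly continuous and strictly positive. In particular, $\PP(S_k\in J)\le C|J|/c_k$ for admissible $J$.

\subsection{Sums of local probabilities}
\begin{lemma}\label{green}
For every fixed $t>0$ and all admissible $J$,
\begin{equation}\label{G1}
\sum_{0\le k\le tN}\PP(S_k\in J)\le Ct^\delta\frac{|J|}a,\qquad\sum_{k\ge0}\PP(S_k\in J)\le C\frac{|J|}a,
\end{equation}
where $C$ does not depend on $t$. If $J\subset[-2B,2B]$ and $M\ge4$ is an integer, then
\begin{equation}\label{G2}
\sum_{k>MN}\PP(S_k\in J)\le CM^{-\delta/2}\frac{|J|}a .
\end{equation}
\end{lemma}
\begin{proof}
It suffices to take $|J|=h_0$. The first bound follows from Karamata's relation $\sum_{1\le k\le tN}1/c_k\sim t^\delta/(\delta a)$. By Doob's inequality, \eqref{mom} and Potter's bounds,
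\[
\PP\Bigl(\sup_{k>MN}S_k\ge-2B\Bigr)\le\sum_{i\ge0}\PP\Bigl(\max_{k\le2^{i+1}MN}S_k^{(0)}\ge2^{i-1}MB\Bigr)\le CM^{-\delta/2}.
\]
Let $G$ be the supremum of $\sum_k\PP(S_k\in J)$ over admissible intervals of length $h_0$. It is finite by transience. By the strong Markov property, the sum in \eqref{G2} is at most $CM^{-\delta/2}G$, and in the definition of $G$ only intervals containing $0$ need be considered. For a large fixed $M$ we get $G\le C/a+G/2$. So $G\le C/a$, which proves the remaining claims.
\end{proof}

Define
\[
A_m(J):=\sum_{k>m}\frac{\PP(S_k\in J)}k,\qquad A^K_m(J):=\sum_{k>m}K\Bigl(\frac{k-m}N\Bigr)\frac{\PP(S_k\in J)}k .
\]
\begin{lemma}\label{window}
Let $m\ge\eps N$ and let $J,J'\subset[-B,B]$ be admissible. For fixed $t>0$ and $0\le l\le tN$,
\begin{equation}\label{A1}
\frac{A_m(J)}{|J|}\le C\frac{A_m(J')}{|J'|},\qquad A_m(J)-A_{m+l}(J)\le Ct^\delta A_m(J),
\end{equation}
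where $C$ does not depend on $t$. If $J,J'\subset[-\eta B,\eta B]$, then
\begin{equation}\label{A2}
A^K_m(J)/|J|=(1+o_\eta(1))A^K_m(J')/|J'| .
\end{equation}
\end{lemma}
\begin{proof}
Let $J\subset[-\eta B,\eta B]$ and $\nu:=\min\{k>m:|S_k|\le\eta B\}$. Then
\[
\frac a{|J|}A_m^K(J)=\EE\Bigl[\frac{Q_J(\nu,S_\nu)}{\nu};\nu<\infty\Bigr],\qquad
Q_J(s,y):=\frac a{|J|}\sum_{j\ge0}\beta_s(j)\PP(S_j\in J-y),
\]
where $\beta_s(j):=\frac s{s+j}K(\frac{s+j-m}N)\le1$. The same holds for $A_m(J)$ with $K$ replaced by $1$. For $N\le j\le2N$ we have $\beta_s(j)\ge K(1)\eps/(\eps+2)$ and, by \eqref{llt}, $\PP(S_j\in J-y)\ge c|J|/B$. Together with \eqref{G1} this gives $c\le Q_J\le C$. Moreover, the terms with $j\le tN$ contribute at most $Ct^\delta$ to $Q_J$. Taking $\eta=1$ we obtain \eqref{A1}.

Now fix $M$. For $N/M\le j\le MN$ and $|y|\le\eta B$, \eqref{llt} yields
\[
\PP(S_j\in J-y)/|J|=\bigl(g(ja/c_j)+o_\eta(1)\bigr)/c_j .
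\]
By Lemma~\ref{green}, the other values of $j$ contribute at most $CM^{-\delta/2}$ to $Q_J$. Hence $Q_J-Q_{J'}=o_\eta(1)$, and \eqref{A2} follows because $Q_{J'}\ge c$.
\end{proof}

\subsection{Scaling limits of the ladder variables}
Put $\ell(t):=\PP(Z(t)\ge0)$ and $e_\lambda(t):=\EE[e^{\lambda Z(t)};Z(t)<0]$. For $q\ge0$ and $\lambda>0$ let
\begin{align*}
\hat u(q)&:=\exp\Bigl\{-\int_0^\infty(1-e^{-qt})\ell(t)\frac{dt}t\Bigr\},\\
\hat w(q,\lambda)&:=\exp\Bigl\{\int_0^\infty\bigl(e^{-qt}e_\lambda(t)+\ell(t)-e^{-t}\bigr)\frac{dt}t\Bigr\}.
\end{align*}
By Frullani's integral, for $q>0$,
\begin{equation}\label{prod}
q\hat u(q)\hat w(q,\lambda)=\exp\Bigl\{-\int_0^\infty e^{-qt}\,\EE[1-e^{\lambda Z(t)};Z(t)<0]\frac{dt}t\Bigr\}.
\end{equation}
The right-hand side is at most $1$ and tends to $1$ as $q\to\infty$.

\begin{lemma}\label{scal}
For $q\ge0$ and $\lambda>0$, as $a\to0$,
\begin{equation}\label{lim}
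\frac1{\EE\tau}\sum_{j\ge0}u_je^{-qj/N}\to\hat u(q),\qquad
\frac1\Lambda\sum_{j\ge0}\EE e^{-qT_j/N-\lambda H_j/B}\to\hat w(q,\lambda).
\end{equation}
The probability measures $\omega_a(dx):=\Lambda\PP(H_1>Bx)dx$ on $[0,\infty)$ converge weakly to a law $\omega$ whose characteristic function has no zeros.
\end{lemma}
\begin{proof}
The Spitzer--Baxter identities \cite[Chapters XII and XVIII]{Fel} read
\begin{align}
\sum_{j\ge0}u_jz^j&=\exp\Bigl\{\sum_{k\ge1}\frac{z^k}kp_k\Bigr\},\label{SB1}\\
1-\EE z^{T_1}e^{-sH_1}&=\exp\Bigl\{-\sum_{k\ge1}\frac{z^k}k\EE[e^{sS_k};S_k<0]\Bigr\}.\label{SB2}
\end{align}
In particular, $\EE\tau=\exp\{\sum p_k/k\}$. Also $1/N\sim\exp\{-\sum e^{-k/N}/k\}$. So the logarithms of the two expressions in \eqref{lim} have the form $\sum_kd_k/k+o(1)$, with
\[
d_k=(e^{-qk/N}-1)p_k\quad\text{and}\quad d_k=e^{-qk/N}\EE[e^{\lambda S_k/B};S_k<0]+p_k-e^{-k/N}
\]
respectively. Similarly, for $\xi\ne0$,
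\[
\int e^{-i\xi x}\omega_a(dx)=\Lambda\frac{1-\EE e^{-i\xi H_1/B}}{i\xi}=\frac{N(1-\EE e^{i\xi S_1/B})}{i\xi}\exp\Bigl\{\sum_k\frac{d_k}k\Bigr\}
\]
with $d_k=\EE[e^{i\xi S_k/B}-1;S_k\ge0]$.

In all three cases \eqref{mom} and \eqref{llt} give $|d_k|\le C(k/N+c_k/B)$ for $k\le N$, and $|d_k|\le C(B/c_k+c_k/(ka)+e^{-k/N})$ for $k>N$. By Potter's bounds, $|d_k|\le C\min\{k/N,N/k\}^c$. The sums therefore converge to the corresponding integrals for $Z$, and \eqref{lim} follows. For $\xi>0$ the transform of $\omega_a$ tends to
\[
\frac{i\xi+\xi^\alpha e^{i\pi\alpha(1/2-\rho)}}{i\xi}\exp\Bigl\{\int_0^\infty\EE[e^{i\xi Z(t)}-1;Z(t)\ge0]\frac{dt}t\Bigr\},
\]
which is nonzero and tends to $1$ as $\xi\to0$.
\end{proof}

By the continuity theorem, $\hat w(\cdot,\lambda)$ is the Laplace transform of a finite measure $w_\lambda$ on $[0,\infty)$, and
\begin{equation}\label{weak}
\frac1\Lambda\sum_{j\ge0}\EE[e^{-\lambda H_j/B};T_j/N\in dt]\to w_\lambda(dt)\quad\text{weakly}.
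\end{equation}
We also have
\begin{equation}\label{cons}
\lambda\hat w(0,\lambda)\int e^{-\lambda x}\omega(dx)=1,\qquad V(B)\le C\Lambda,\qquad u_N\ge c/\Lambda .
\end{equation}
The first two relations come from \eqref{lim} with $q=0$. For the third, note that the law with transform $\hat u$ has unbounded support. Hence $MNu_N\ge\sum_{N\le j<MN}u_j\ge c\EE\tau$ for some $M$.

\subsection{Upper bounds for first-passage times}
The following bounds hold however far $m$ lies in the zone of large deviations.

\begin{proposition}\label{harn}
Uniformly in $m\ge\eps N$,
\begin{gather}
u_m(\eta B)=o_\eta(1)u_m(B),\label{H1}\\
c\Lambda u_m\le u_m(B)\le C\Lambda u_{m+N},\label{H2}\\
\sum_{t\ge1}\PP(\tau_B=t)u_{m-t}(B)\le C\Lambda u_m.\label{H3}
\end{gather}
\end{proposition}
\begin{proof}
Let $\nu_0:=0$ and $\nu_{i+1}:=\min\{k>\nu_i:S_k<S_{\nu_i}-\eta B\}$. The process $Z$ is right-continuous and enters $(-\infty,0)$ immediately. Hence, for each $i$, $\nu_i/N$ and $S_{\nu_i}/B$ tend to zero in probability as $a\to0$ and then $\eta\to0$. Fix an integer $M$. For small $\eta\le1/2$, each of the events
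\[
E_i:=\{\nu_i\le\eps N,\ S_{\nu_i}\ge-B/2\},\qquad 0\le i<M,
\]
has probability at least $1/2$. The events $E_i\cap\{\nu_{i+1}-\nu_i>m\}$ are disjoint, and each implies $\tau_B>m$. Thus $u_m(B)\ge Mu_m(\eta B)/2$, which proves \eqref{H1}.

Decomposing at the last ladder epoch up to time $m$ and using \eqref{Wtail}, we get
\[
u_m(B)\ge u_m(\eta B)=\sum_{l\le m}W(l,\eta B)u_{m-l}\ge(1-u_m(\eta B))\,\eta\Lambda u_m .
\]
A small fixed $\eta$ gives the lower bound in \eqref{H2}.

For fixed $x>0$, the events $\{\tau>N\}$ and $\{S_N\ge xB\}$ are increasing in $X_1,\dots,X_N$. By Harris' inequality and the Markov property,
$u_{m+N}\ge u_N\PP(S_N\ge xB)u_m(xB)$. Since $\PP(Z(1)>x)>0$, \eqref{cons} yields
\begin{equation}\label{H4}
u_m(xB)\le C(x)\Lambda u_{m+N}.
\end{equation}
This contains the upper bound in \eqref{H2}.

An interval of length $B$ contains on average at most $V(B)$ ladder heights. So, for all $y\ge0$ and $x\ge1$,
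\[
\PP(O_y>xB)\le V(B)\sum_{i\ge0}\PP(H_1>(x+i)B)\le C\omega_a([x-1,\infty)).
\]
By Lemma~\ref{scal} we can fix $x$ such that this is at most $1/2$. The Markov property at time $t$ then gives $\PP(\tau_B>t)\le2\PP(\tau_B>t,O_B\le xB)$ for all $t\ge0$. As $u_{m-t}(B)$ is nondecreasing in $t$, the sum in \eqref{H3} is at most
\[
2\sum_{t\ge1}\PP(\tau_B=t,O_B\le xB)u_{m-t}(B)\le2u_m((x+2)B).
\]
It remains to apply \eqref{H4}.
\end{proof}

\section{An identity for the limiting process}\label{s.K}
\begin{proposition}\label{kernel}
For every $\lambda>0$ one has $\int K(t)w_\lambda(dt)=1/\lambda$.
\end{proposition}
In the proof we integrate along the curve on which the characteristic exponent is real. For stable laws this is Zolotarev's method \cite{Zol}. Its application to Wiener--Hopf factors, including the Stieltjes property in Step~1, is due to Kwa\'snicki \cite{Kw}.

\begin{proof}
In Steps 1--3 we assume $\rho<1/\alpha$.

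\emph{Step 1.} For $0<b<1/\alpha$ and $\operatorname{Im}\theta>0$ let $\Psi_b(\theta):=\theta+e^{-i\pi\alpha b}\theta^\alpha$. On the curve
\[
\mathcal C_b:\quad\theta=e^{i\phi}\Bigl(\frac{\sin\phi}{\sin(\pi\alpha b-\alpha\phi)}\Bigr)^{1/(\alpha-1)},\qquad0<\phi<\pi b,
\]
we have $\Psi_b(\theta)=r_b(\phi)$ and $\theta\Psi_b'(\theta)=\alpha r_b(\phi)-(\alpha-1)\theta\ne0$. Thus $r=\Psi_b(\theta)\in(0,\infty)$ is a real-analytic parameter on $\mathcal C_b$. Write $\theta(r)$ for this parametrisation of $\mathcal C_\rho$, and put
\[
\chi_0(r):=\arg\theta(r),\qquad\chi_\lambda(r):=-\arg(\lambda-\theta(r)).
\]
These are the angles at $0$ and at $\lambda$ of the triangle with vertices $0,\lambda,\theta(r)$. So $\chi_0+\chi_\lambda<\pi$ and, by the law of sines,
\begin{equation}\label{sines}
\sin(\chi_0+\chi_\lambda)=\lambda|\theta|^{-1}\sin\chi_\lambda .
\end{equation}

On the positive imaginary axis $\EE e^{\theta Z(t)}=e^{-t\Psi_\rho(\theta)}$. We apply Plancherel's formula and move the contour to $\mathcal C_\rho$, which is allowed because $\alpha|\rho-1/2|<1/2$. This gives
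\[
e_\lambda(t)=\frac1\pi\operatorname{Im}\int_0^{i\infty}\frac{e^{-t\Psi_\rho(\theta)}}{\lambda-\theta}d\theta=\frac1\pi\int_0^\infty e^{-tr}d\chi_\lambda(r)=\frac t\pi\int_0^\infty e^{-tr}\chi_\lambda(r)dr .
\]
As $\lambda\to0$ we have $e_\lambda\to1-\ell$ and $\chi_\lambda\to\pi-\chi_0$. Therefore $\ell(t)=\frac t\pi\int_0^\infty e^{-tr}\chi_0(r)dr=\ell_\rho(t)$, and $\hat u=1/\kappa_\rho$.

It follows that each of the functions $f=\hat u$, $\hat w(\cdot,\lambda)$, $\hat u\,\hat w(\cdot,\lambda)$ has the form
\[
f(q)=f(0)\exp\Bigl\{-\frac1\pi\int_0^\infty\Bigl(\frac1r-\frac1{r+q}\Bigr)\chi(r)dr\Bigr\},
\]
with $\chi=\chi_0$, $\chi_\lambda$, $\chi_0+\chi_\lambda$ respectively. Since $0<\chi<\pi$, the function $f$ maps the upper half-plane into the lower one, so it is a Stieltjes function \cite[Chapters 6 and 7]{SSV}. Since $\chi$ is real-analytic, $\log f$ continues analytically from above across $(-\infty,0)$, and its imaginary part at $-r$ is $-\chi(r)$. Also $f(0)<\infty$ and $f(\infty)=0$. The Stieltjes inversion formula now yields
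\[
f(q)=\frac1\pi\int_0^\infty\frac{|f(-r)|\sin\chi(r)}{r+q}dr .
\]
In particular, $w_\lambda$ has the density $\int_0^\infty e^{-rt}m_\lambda(r)dr$, where
\[
m_\lambda(r):=\pi^{-1}|\hat w(-r,\lambda)|\sin\chi_\lambda(r).
\]
For $f=\hat u\,\hat w(\cdot,\lambda)$ we know from \eqref{prod} that $qf(q)\to1$ as $q\to\infty$. In view of \eqref{sines}, this means that
\begin{equation}\label{mass}
\int_0^\infty\frac{m_\lambda(r)}{|\theta(r)|\,|\kappa_\rho(-r)|}dr=\frac1\lambda .
\end{equation}

\emph{Step 2.} We claim that, for some constant $C_0>0$,
\begin{equation}\label{key}
|\theta(r)|\,|\kappa_\rho(-r)|=C_0\,r\,\kappa_{\rho-\delta}(r),\qquad r>0 .
\end{equation}
Both sides are real-analytic, so we may assume that $r$ is large. By definition, $\pi\ell_b(t)=\int_{\mathcal C_b}\operatorname{Im}(e^{-t\Psi_b(\theta)}d\theta/\theta)$. We replace $\mathcal C_b$ by a small arc around $0$ followed by the ray $\arg\theta=\pi b$, and obtain
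\[
\ell_b(t)=b+\frac1\pi\int_0^\infty e^{-ts^\alpha}\operatorname{Im}e^{-tse^{i\pi b}}\frac{ds}s
=b+\sum_{k\ge1}\frac{(-1)^k\Gamma(k/\alpha)}{\pi\alpha\,k!}\sin(\pi bk)\,t^{k\delta}.
\]
The numbers $\gamma_k:=(-1)^k\Gamma(k/\alpha)\Gamma(k\delta)/(\pi\alpha\,k!)$ are bounded. As $(\log\kappa_b)'$ is the Laplace transform of $\ell_b$, termwise integration gives
\begin{equation}\label{ser}
\log\kappa_b(q)=\mathrm{const}+b\log q-\sum_{k\ge1}\gamma_k\sin(\pi bk)q^{-k\delta}
\end{equation}
for $|q|>1$ and $|\arg q|<\pi$. This is trivially true for $b=0$ as well.

Next write $\theta(r)=e^{i\pi\rho}r^{1/\alpha}(1+x)^{1/\alpha}$, so that $x\to0$ as $r\to\infty$. The equation $\Psi_\rho(\theta)=r$ becomes $x=-z(1+x)^{1/\alpha}$ with $z=e^{i\pi\rho}r^{-\delta}$. By Lagrange's inversion formula and the reflection formula for $\Gamma$,
\[
\frac1\alpha\log(1+x)=\sum_{k\ge1}\frac{(-z)^k\,\Gamma(k/\alpha)}{\alpha\,k!\,\Gamma(1-k\delta)}=\sum_{k\ge1}\gamma_k\sin(\pi k\delta)z^k .
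\]
We take real parts here and in \eqref{ser} with $b=\rho$ and $q\to re^{i\pi}$. Up to an additive constant, the logarithm of the left-hand side of \eqref{key} is then
\[
\Bigl(\rho+\frac1\alpha\Bigr)\log r-\sum_{k\ge1}\gamma_k\bigl(\sin\pi k\rho\,\cos\pi k\delta-\cos\pi k\rho\,\sin\pi k\delta\bigr)r^{-k\delta}.
\]
Since $\rho+1/\alpha=1+(\rho-\delta)$, comparison with \eqref{ser} for $b=\rho-\delta$ proves \eqref{key}.

\emph{Step 3.} We have $\int_0^\infty e^{-rt}K(t)dt=1/(r\kappa_{\rho-\delta}(r))$. So \eqref{mass} and \eqref{key} give $\lambda\int K\,dw_\lambda=C_0$ for all $\lambda>0$. Let $\lambda\to0$. By \eqref{cons}, the mass of $\lambda w_\lambda$ tends to $1$. By \eqref{prod}, $\lambda\hat w(1,\lambda)\to0$, so this mass escapes to infinity. Hence $C_0=K(\infty)=1$.

\emph{Step 4.} Let $\rho=1/\alpha$. The quantities $\EE|Y(1)|$ and $\sup g$ are locally bounded in $(\alpha,\rho)$. By dominated convergence, $\hat w(q,\lambda)$ is continuous in $(\alpha,\rho)$ for every $q\ge0$, so $w_\lambda$ is weakly continuous in these parameters. If $\alpha<2$, we let $\rho'\uparrow1/\alpha$. The corresponding distribution functions converge weakly to the continuous function $K$, hence uniformly. If $\alpha=2$, we let $\alpha'\uparrow2$ with $\rho'=1-1/\alpha'$, and then $K\equiv1$ throughout. In both cases the identity passes to the limit.
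\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s.main}
We may assume $\eps\le1$. Let $\Delta$ be the largest multiple of $h_0$ not exceeding $\eta B$, and let $J_\eta:=[-\Delta,0)$. Put
\[
\mu(t):=\EE[V(\Delta-H_1);\tau=t],\qquad D_m:=\sum_{t>m}\mu(t),\qquad A_m:=A_m(J_\eta).
\]
We first show that $A_m$ is close to $D_m$. Afterwards we use the weight $K$ to remove the factor $V(\Delta-H_1)$.

\begin{proposition}\label{lin}
Uniformly in $m\ge\eps N$, we have $D_m\le C\eta\Lambda u_m$ for small $\eta$, and
\[
A_m-D_m=o_\eta(1)\,\eta\Lambda u_m .
\]
\end{proposition}
\begin{proof}
Taking logarithms in \eqref{SB2}, we get
\[
k^{-1}\PP(S_k\in J_\eta)=\sum_{j\ge1}j^{-1}\PP(T_j=k,H_j\le\Delta).
\]
By exchangeability, $\frac kj\PP(T_j=k,H_j\le\Delta)=\EE[T_1;T_j=k,H_j\le\Delta]$. Therefore
\begin{equation}\label{cyc}
\PP(S_k\in J_\eta)=\sum_{t=1}^kt\,\EE[W(k-t,\Delta-H_1);\tau=t].
\end{equation}
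Summing over $k$ and using \eqref{G1}, we obtain
\begin{equation}\label{first}
\sum_{t\ge1}t\mu(t)\le C\eta N .
\end{equation}
If we divide \eqref{cyc} by $k$ before summing and use \eqref{Wtail}, we obtain
\begin{gather}
A_m\le D_m+\frac1m\sum_{t\le m}t\mu(t)u_{m-t}(\Delta),\label{UB}\\
A_l-A_{l'+s}\ge\frac l{l+s}(1-u_s(\Delta))(D_l-D_{l'}),\qquad1\le l<l'\le\infty,\ s\ge0 .\label{LB}
\end{gather}
For \eqref{LB} we kept only the terms with $l<t\le l'$ and $k\le t+s$.

We need the following implication. If $D_l\le C\eta\Lambda u_l$ for all $l\ge N$, then
\begin{equation}\label{conv}
\frac1m\sum_{t\le m}t\mu(t)u_{m-t}(B)\le C\eta\Lambda u_m,\qquad m\ge\eps N .
\end{equation}
To see this, let $\tilde\mu(t):=\min\{1,t/N\}\mu(t)$, so that $t\mu(t)/m\le\tilde\mu(t)/\eps$ for $t\le m$. We have $\sum_{t>l}\tilde\mu(t)\le C\eta\PP(\tau_B>l)$ for all $l\ge0$. For $l\ge N$ this follows from the hypothesis and \eqref{H2}. For $l<N$ it follows from \eqref{first}, because $u_N(B)\ge c\Lambda u_N\ge c$. Since $u_{m-t}(B)$ is nondecreasing in $t$, \eqref{conv} is now a consequence of \eqref{H3}.

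For $\eta=1$ the hypothesis holds, since $D_l\le V(B)u_l\le C\Lambda u_l$. Then \eqref{UB} and \eqref{conv} give $A_m(J_1)\le C\Lambda u_m$. By \eqref{A1}, for every $\eta\le1$,
\begin{equation}\label{apr}
A_m\le C\eta\Lambda u_m,\qquad m\ge\eps N .
\end{equation}
For small $\eta$, \eqref{H1} and \eqref{LB} with $l=s=m$, $l'=\infty$ give $D_m\le4A_m$. This proves the first claim of the proposition. It also shows that \eqref{conv} holds for all small $\eta$.

Fix $t_0\in(0,\eps/4)$ and let $s:=\lceil t_0N\rceil$. The constants $C$ below do not depend on $t_0$. For $t\le m-s$ we have $u_{m-t}(\Delta)=o_\eta(1)u_{m-t}(B)$, by \eqref{H1} with $t_0$ in place of $\eps$. Hence \eqref{UB} and \eqref{conv} imply
\[
A_m\le D_{m-s}+o_\eta(1)\eta\Lambda u_m .
\]
We now apply \eqref{LB}, \eqref{A1}, \eqref{apr} and \eqref{H2} in turn, the last three with $\eps/2$ in place of $\eps$. For small $\eta$,
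\[
D_{m-s}-D_m\le4(A_{m-s}-A_{m+s})\le Ct_0^\delta A_{m-s}\le Ct_0^\delta\eta\Lambda u_{m-s}\le Ct_0^\delta\eta\Lambda u_m .
\]
In the other direction, \eqref{LB} with $l=m$ and $l'=\infty$ gives
\[
D_m-A_m\le\bigl(s/m+u_s(\Delta)\bigr)D_m\le(Ct_0+o_\eta(1))\eta\Lambda u_m .
\]
Since $t_0$ is arbitrary, the proof is complete.
\end{proof}

\begin{lemma}\label{ren}
Let $R(y):=\sum_j\EE[K(T_j/N);y<H_j\le y+\Delta]$. For fixed $\eta$, we have $R(y)/\Lambda\to\eta$ as $a\to0$, uniformly in $y\ge0$.
\end{lemma}
\begin{proof}
By \eqref{weak} and Proposition~\ref{kernel}, the Laplace transform of the measure $\Lambda^{-1}\sum_j\EE[K(T_j/N);H_j/B\in dx]$ tends to $1/\lambda$. Its distribution function therefore tends to $x$, locally uniformly. This proves the claim for bounded $y/B$.

It remains to consider $y=y(a)$ with $y/B\to\infty$. The measures
\[
\mathfrak m_a(dx):=\Lambda^{-1}\sum_j\PP\bigl((H_j-y)/B\in dx\bigr)
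\]
give mass at most $V(B)/\Lambda\le C$ to every unit interval. Since $\sum_j\PP(H_j\le z<H_{j+1})=1$ for $z\ge0$, the convolution $\mathfrak m_a*\omega_a$ has density $1$ on $[-y/B,\infty)$. Hence, for every vague limit point $\mathfrak m$, the convolution $\mathfrak m*\omega$ is Lebesgue measure.

For continuous $f$ with compact support, the bounded continuous function $f*\mathfrak m-\int f$ is thus annihilated by convolution with $\omega$. The Fourier transform of $\omega$ has no zeros, so this function vanishes by Wiener's Tauberian theorem. Therefore $\mathfrak m$ is Lebesgue measure, and $(V(y+\Delta)-V(y))/\Lambda\to\eta$. Finally,
\[
0\le V(y+\Delta)-V(y)-R(y)\le V(B)\,\EE[1-K(\tau_y/N)]=o(\Lambda),
\]
because $\tau_y/N\to\infty$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The function $k\mapsto K((k-n)/N)1\{k>n\}$ is a countable convex combination of the functions $1\{k>m\}$ with $m\ge n$. Since $u_m\le u_n$ for these $m$, Proposition~\ref{lin} gives
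\begin{equation}\label{mix}
A_n^K(J_\eta)=\sum_{t>n}K\Bigl(\frac{t-n}N\Bigr)\mu(t)+o_\eta(1)\eta\Lambda u_n .
\end{equation}
By the Markov property at time $n$, the sum equals $\EE[R_0(S_n);\tau>n]$, where
\[
R_0(y):=\EE[K(\tau_y/N)V(\Delta-O_y)].
\]
On the other hand, $R(y)=\EE\sum_lK((\tau_y+l)/N)W(l,\Delta-O_y)$. Let $\zeta$ be the modulus of continuity of $K$ on $[0,\infty)$, and let $s=\lceil t_0N\rceil$. By \eqref{Wtail},
\[
0\le R(y)-R_0(y)\le\bigl(\zeta(s/N)+u_s(\Delta)\bigr)\EE V(\Delta-O_y).
\]
The integral of $\EE V(\Delta-O_y)$ against $\PP(S_n\in dy,\tau>n)$ equals $D_n\le C\eta\Lambda u_n$. As $t_0>0$ is arbitrary, we may replace $R_0$ by $R$ within the error term of \eqref{mix}. Lemma~\ref{ren} then gives $A_n^K(J_\eta)=(1+o_\eta(1))\eta\Lambda u_n$.

We have $\Delta\sim\eta B$, $\Lambda/B=1/(a\EE\tau)$, and $[0,h)\subset[-\eta B,\eta B]$ for small $a$. So \eqref{A2} yields
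\[
\frac{a\EE\tau}hA_n^K([0,h))=(1+o_\eta(1))u_n,\qquad n\ge\eps N .
\]
Neither the left-hand side nor $u_n$ depends on $\eta$, and \eqref{main.eq} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{var}]
Put $\sigma^2:=\EE X^2$ and $m_0:=\EE|S^{(0)}_{\tau^{(0)}}|$. Passing to subsequences, we may assume that either $n\ge\eps N$ for some $\eps>0$ or $n=o(N)$. In the first case we combine Theorem~\ref{main} with the known relation $a\EE\tau\to m_0$; see \cite[Section 1.2]{W}. In the second case, \eqref{llt} and dominated convergence show that the right-hand side is equivalent to $m_0\sqrt{2/(\pi\sigma^2n)}$. This is the classical asymptotics of $\PP(\tau^{(0)}>n)$, and \eqref{W1} applies with $u=0$.
\end{proof}

\section{Proofs of large deviation results}\label{s.ld}
In both theorems $\rho=1/\alpha$, so that $\log\EE e^{\theta Z(1)}=\psi(\theta):=\theta^\alpha-\theta$ for $\theta\ge0$. Up to constant factors, $1/\hat u$ and $1/\hat w$ are ladder exponents of $Z$. For a process without positive jumps these are explicit \cite[Theorem VII.4]{Ber}. If $\psi^{-1}(q)\ge1$ denotes the largest root of $\psi=q$, then
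\begin{equation}\label{sn}
\hat u(q)=\frac1{\psi^{-1}(q)},\qquad\hat w(q,\lambda)=\frac{\psi^{-1}(q)-\lambda}{q-\psi(\lambda)} .
\end{equation}
The constant factors are fixed by $\hat u(0)=1$ and \eqref{prod}.

\subsection{Proof of Theorem~\ref{cramer}}
The function $\psi$ attains its minimum $-r_*$ at $\theta_*:=\alpha^{-1/(\alpha-1)}$. For $0<r<r_*$ let $\lambda_1<\lambda_2$ be the roots of $\psi=-r$. By \eqref{sn},
\[
w_{\lambda_1}(dt)-w_{\lambda_2}(dt)=(\lambda_2-\lambda_1)e^{-rt}dt .
\]
Proposition~\ref{kernel} gives $\int_0^\infty e^{-rt}K(t)dt=1/(\lambda_1\lambda_2)$. Letting $r\uparrow r_*$, we get
\begin{equation}\label{Kstar}
\int_0^\infty e^{-r_*t}K(t)dt=\theta_*^{-2}.
\end{equation}

By \eqref{mom} and the exponential moment, $N|\EE e^{\theta S_1/B}-1|$ is bounded as $a\to0$, locally uniformly in $\operatorname{Re}\theta>0$. Uniform integrability and Vitali's theorem then show that $\psi_a(\theta):=N\log\EE e^{\theta S_1/B}$ tends to $\psi(\theta)$ locally uniformly in this half-plane. Let $\theta_a\to\theta_*$ be the real zero of $\psi_a'$, and let $r_a:=-\psi_a(\theta_a)\to r_*$.

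Let $\tilde\EE$ refer to the walk whose step distribution is tilted by $e^{\theta_ax/B}$. Then
\[
\tilde\EE e^{i\xi S_k/B}=\exp\Bigl\{\frac kN\bigl(\psi_a(\theta_a+i\xi)-\psi_a(\theta_a)\bigr)\Bigr\}.
\]
The difference in brackets equals $-(\psi''(\theta_*)+o(1))\xi^2/2$ as $a,\xi\to0$. On each compact set its real part is at most $-c\xi^2$, because $Z(1)$ has a density. Put $s_k:=(2\pi\psi''(\theta_*)k/N)^{1/2}$. Let $f$ be continuous and integrable with compactly supported Fourier transform. Fourier inversion gives $s_k\tilde\EE f(S_k/B)\to\int f$ uniformly in $k\ge n$, together with a bound that is uniform over the translates of $f$. By the usual approximation from above and below, as in \cite{Sto}, the convergence extends to directly Riemann integrable $f$. Undoing the tilt, we find for every fixed $\eta\in(0,\infty]$ that
\[
\PP(0\le S_k<\eta B)\sim\frac{1-e^{-\theta_*\eta}}{\theta_*s_k}\,e^{-r_ak/N}\quad\text{uniformly in }k\ge n .
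\]
In particular, $p_n\sim e^{-r_an/N}/(\theta_*s_n)$. By a diagonal argument, the relation also holds with $\eta=h/B$ for some multiple $h=h(a)$ of $h_0$ such that $h/B\to0$. With this $h$, Theorem~\ref{main} and dominated convergence give
\[
u_n\sim\frac{\EE\tau}N\sum_{k>n}K\Bigl(\frac{k-n}N\Bigr)\frac{e^{-r_ak/N}}{ks_k}\sim\EE\tau\,\frac{\theta_*p_n}n\int_0^\infty e^{-r_*t}K(t)dt .
\]
By \eqref{Kstar}, this is the assertion.\qed

\subsection{Proof of Theorem~\ref{conj}}
Here the known large deviation results concern tails and not local probabilities. It is therefore shorter to work, as in \cite{W}, with the derivative of \eqref{SB1}:
\begin{equation}\label{rec}
nu_n=\sum_{j=0}^{n-1}u_jp_{n-j}.
\end{equation}
Put $L:=a^{-2}\sim2N$ and
\[
x_k:=\overline\Phi(a\sqrt k),\qquad y_k:=k\PP(X\ge ka+\sqrt k)1\{k\ge L\},\qquad z_k:=x_k+y_k .
\]
Under our assumptions the theorem of A.~V.~Nagaev and Rozovskii \cite{Roz} (see also \cite[Section 1.3]{W}) states that
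\[
\PP(S_k^{(0)}\ge x)\sim\overline\Phi(x/\sqrt k)+k\PP(X\ge x+\sqrt k)
\]
as $k\to\infty$, uniformly in $x\ge\sqrt k$. Thus $p_k\sim z_k$ uniformly in $k\ge L$, and $p_k\le Cz_k$ for all $k\ge1$.

We claim that, for $M\ge1$ and uniformly in $n\ge ML$,
\begin{equation}\label{zz}
\sum_{ML\le j<n}\frac{z_j}jz_{n-j}\le(CM^{-1/2}+o(1))z_n,
\end{equation}
with $C$ independent of $M$. We split the sum into three kinds of products.

First, $x_k$ is of exact order $(1+k/L)^{-1/2}e^{-k/(2L)}$. Treating $j\le n/2$ and $j>n/2$ separately, we see that the products $x_jx_{n-j}$ contribute at most $CM^{-1/2}x_n$.

Second, Potter's bounds give
\[
y_k\le C(n/k)^py_n\le Ce^{(n-k)/(4L)}y_n,\qquad L\le k\le n .
\]
So the products $x_jy_{n-j}$ and $y_jx_{n-j}$ contribute at most
\[
Cy_n(ML)^{-1}\sum_{i\ge0}e^{-i/(4L)}\le Cy_n/M .
\]

Third, the products $y_jy_{n-j}$ contribute at most $Cy_n(\sum_ky_k/k+\sup_ky_k)$. This is $o(y_n)$, because $y_k\le(L/k)\EE[X^2;X\ge1/a]$. Hence \eqref{zz} holds.

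Let $Q_n:=\max_{ML\le j\le n}ju_j/(z_j\EE\tau)$. For $j<ML\le n$ we have $p_{n-j}\le C(M)z_n$. If $M=M_0$ is large enough, then \eqref{rec} and \eqref{zz} give $Q_n\le C(M_0)+Q_n/2$ for all $n\ge M_0L$. Therefore $u_j\le C\EE\tau\,z_j/j$ for all $j\ge M_0L$. By \eqref{zz}, for any fixed $M\ge M_0$ the terms with $j\ge ML$ contribute at most $(CM^{-1/2}+o(1))z_n\EE\tau$ to \eqref{rec}.

If $n/L\to\infty$, then $p_{n-j}\sim e^{j/(2L)}x_n+y_n$ uniformly in $j<ML$. Let $T$ be a random variable with Laplace transform $\hat u(q)=2/(1+\sqrt{1+4q})$; see \eqref{sn}. By \eqref{lim},
\[
\sum_{j<ML}u_jp_{n-j}\sim\EE\tau\bigl(x_n\EE[e^{T/4};T<2M]+y_n\PP(T<2M)\bigr).
\]
The transform $\hat u$ is analytic for $q>-1/4$, so $\EE e^{T/4}=2$ by monotone convergence. Letting $M\to\infty$, we obtain $nu_n\sim\EE\tau\,(2x_n+y_n)$.\qed

\end{document}
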